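# Dynamic planar embedding in DynFO without triconnected components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Khan and Mukherjee proved that a planar embedding can be maintained by first-order updates under edge insertions and deletions, rejecting exactly the insertions that destroy planarity. We give a short, elementary proof. Besides spanning forests and an arbitrary embedding of each block, we store one cycle through every two edges of each 2-connected block. An insertion is handled by reflecting bridges across stored cycles.

## 1. Introduction

Let $G$ be a simple undirected graph on a fixed finite vertex set. Initially $G$ has no edges and all auxiliary relations are empty. A request asks to insert or delete an edge $ab$. A *DynFO program* [10] responds by redefining each stored relation by a fixed first-order formula with parameters $a,b$. Requests to insert a loop or a present edge, or to delete an absent edge, are ignored.

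**Theorem** (Datta, Khan and Mukherjee [3]). *There is a DynFO program with the following properties.*

1. *It performs every deletion, and it performs the insertion of $ab$ if and only if $G+ab$ is planar.*
2. *It maintains a relation $\mathrm{Rot}$ such that, after every request, $G$ has a planar drawing in which $\mathrm{Rot}(v,x,y,z)$ holds exactly when $x,y,z$ are distinct neighbours of $v$ in clockwise order.*

**Previous work.** Patnaik and Immerman [10] maintained spanning forests in DynFO. Mehta [9] treated planar graphs that are promised to stay 3-connected. In the sequential setting, Holm and Rotenberg [8] test planarity in polylogarithmic amortized time per update.

To my knowledge, the only proof of the theorem is the one in [3]. It maintains SPQR-trees, the vertex and face rotations of all triconnected components, and a two-colouring of the separating pairs along every "coherent path" of every SPQR-tree. These are updated by a case analysis over ten types of edge change. The recent DynFO program for planar graph isomorphism [4] builds on the same machinery.

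**What is new.** The contribution is the proof. It uses no triconnected components, SPQR-trees, coherent paths or uniqueness of embeddings, and it stores no faces. It rests on two observations.

- Given any embedding of a 2-connected graph, a spanning tree and a cycle through $s$ and $t$, first-order formulas can decide whether an edge $st$ can be added, and can carry out the entire re-embedding (Lemma 1).
- Such cycles are easy to maintain (Section 6).

**Credit.** Placing the bridges of a cycle by two-colouring their overlap graph is classical [1, 11]. Reading faces off the tour around a spanning tree is also standard; see [7]. Lemma 2 makes effective the usual proof that lying on a common cycle is a transitive relation on edges [12]. As in [3], we represent rotations by triples, find blocks from the graphs $G-x$, and work block by block. The two arcs of a stored cycle do the job of the two colours in [3]. No result of [3] or [4] is used.

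## 2. Preliminaries

### Textbook facts

Drawings are crossing-free and lie on the oriented sphere. The *rotation* at a vertex is the clockwise cyclic order of its edges. An *embedding* is the family of rotations of a drawing. Isolated vertices play no role, so a *block* is either a single edge or 2-connected.

We use elementary plane topology and the following three facts.

**(A) Chains of blocks** (the block tree, [5, §3.1]). Let $a\ne b$ be non-adjacent vertices in one component of $G$. There are blocks $B_1,\dots,B_k$ and distinct vertices $a=c_0,\dots,c_k=b$ such that every $a$–$b$ path is a concatenation of $c_{i-1}$–$c_i$ paths in $B_i$, for $i=1,\dots,k$. The blocks $B_i$ and $B_{i+1}$ meet only in $c_i$, and non-consecutive ones are disjoint. In $G+ab$ these blocks and $ab$ form a single block, and all other blocks are unchanged. We call $B_1,\dots,B_k$ the *$a$–$b$ chain*.

**(B) Faces** ([5, §4.2]). Every face of a drawing of a 2-connected graph is bounded by a cycle.

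Now let $C$ be a cycle, with a chosen direction, in a 2-connected graph. The *bridges* of $C$ are the classes of the equivalence relation on the edges outside $C$ generated by "sharing a vertex not on $C$". The *attachments* of a bridge $R$ are its vertices on $C$. They form a set $A(R)$ with at least two elements. In a drawing, each bridge lies to the left or to the right of $C$.

For distinct vertices $x,y$ of $C$, let $[x,y]$ be the closed arc of $C$ from $x$ to $y$. The *segments* of a set of at least two vertices of $C$ are the arcs between its cyclically consecutive members. Two distinct bridges $R,S$ *avoid* each other if
$$A(R)\subseteq[x,y]\quad\text{and}\quad A(S)\subseteq[y,x]\qquad\text{for some }x\neq y.$$
Equivalently, $A(S)$ lies in one segment of $A(R)$. Otherwise they *overlap*. The *overlap graph* has the bridges as vertices and the overlapping pairs as edges.

**(C) Overlap** ([2, Theorem 10.26]). In every drawing, overlapping bridges lie on opposite sides of $C$. Parallel edges are allowed here.

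### Definability

*Definable* means given by a fixed first-order formula over the available relations, with a bounded number of vertices as parameters. A bounded sequence of definable steps is definable. A definition with parameters can be applied to all values of the parameters at once.

As usual [6], we store a linear order on the vertices seen so far, appending $a$ and then $b$ if they are new. We only ever compare such vertices. Edges and other tuples are ordered lexicographically, and "choose" means "take the least". A class of a definable equivalence relation on edges is named by its least edge. We can therefore compare such classes and quantify over them.

A rotation is represented by its clockwise triples. A path is represented by the linear order of its vertices. So is a cycle, starting from any of its vertices. The following are then definable:

- the edges of a path or cycle;
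- subpaths, arcs and reversals;
- the concatenation of two paths;
- the first vertex of a path that has a definable property.

A forest is always given with its *path relation*, "$w$ lies on the forest path from $u$ to $v$", stored for $u\ne v$. Forest paths are then definable, since $w$ precedes $w'\neq w$ on a path starting at $u$ exactly when $w$ lies on the path from $u$ to $w'$.

## 3. The stored data

Besides the edges and the vertex order, the program stores:

1. **Forests:** a spanning forest of $G$, and one of $G-x$ for every vertex $x$.
2. **Embeddings:** an embedding of each block.
3. **Cycles:** for all edges $f,g$ of a common 2-connected block, possibly equal, a cycle $Z(f,g)$ containing both.

These are finitely many relations of arity at most six, all initially empty.

**Updating the forests** is done as in [10]. When an edge $pq$ joins two trees, add it to the forest. Each new forest path consists of an old path to $p$, the edge $pq$, and an old path from $q$. When a forest edge is deleted, discard the paths that use it. If some remaining edge joins the two halves of its tree, choose one and add it as before.

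**Blocks are definable from the forests.** Two edges lie in the same block if and only if, for every vertex $x$, their ends other than $x$ lie in one component of $G-x$. The $a$–$b$ chain, its order and the vertices $c_i$ can then be read off the forest path from $a$ to $b$. A path between two vertices of a block stays in that block, so the forest of $G$ restricts to a spanning tree of each block.

**The output is definable from the block embeddings.** At a vertex $v$, list the edges of each block clockwise, starting from the least. Concatenate the lists in the order of the blocks' names, and let $\mathrm{Rot}$ describe the resulting cyclic order.

This is an embedding of $G$. Indeed, add the blocks one at a time so that each meets the earlier ones in at most one vertex. If a block meets them in $v$, its edges are consecutive at $v$, so a small copy of its drawing fits into the appropriate angle at $v$. If it does not meet them, draw it in any face.

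It remains to decide insertions and to update the embeddings and the cycles.

## 4. Adding an edge to a block

**Lemma 1.** *Suppose we are given a 2-connected graph $B$, an embedding of $B$, a spanning tree, and a cycle $C$ through distinct vertices $s,t$. Let $e$ be a new edge joining $s$ and $t$, possibly parallel to an old one. Then it is definable whether $B+e$ is planar. If it is, an embedding of $B+e$ is definable.*

**Proof.** Fix a drawing with the given embedding. Bridges and components of the overlap graph are both specified by transitive closures. Steps 1 and 2 replace each closure by a quantifier over intervals.

**Step 1: the bridges of $C$ and their sides are definable.**

A *leg* is a pair $(v,f)$, where $v$ is a vertex of $C$ and $f$ is an edge at $v$ outside $C$. The rotation at $v$ tells whether the leg is on the left or on the right.

A closed curve running just to the left of $C$ crosses the left legs in a definable cyclic order: by the position of $v$ on $C$, and for equal $v$, clockwise from the incoming edge of $C$. The left bridges meet the disc to the left of this curve in disjoint connected sets. Hence two legs of one bridge never alternate with two legs of another. The same holds on the right.

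Let $f$ be an edge outside $C$ and $z$ one of its ends. Walk from the middle of $f$ to $z$, continue along the tree path from $z$ to $s$, and stop on first reaching $C$. The walk arrives by a definable leg $\lambda(f,z)$, which belongs to the bridge of $f$. If $f=zz'$, call the legs $\lambda(f,z)$ and $\lambda(f,z')$ *linked*.

Every leg $(v,f)$ equals $\lambda(f,v)$. If $f$ and $g$ share a vertex $z$ not on $C$, then $\lambda(f,z)=\lambda(g,z)$. So two legs belong to the same bridge exactly when a sequence of links joins them. We claim:

> Two legs $\ell,\ell'$ on the same side belong to different bridges if and only if some cyclic interval of legs on that side contains $\ell'$, omits $\ell$, and is closed under links.

If such an interval exists, no sequence of links joins $\ell'$ to $\ell$. Conversely, suppose the bridges differ. Take the maximal interval that contains $\ell'$ and no leg of the bridge of $\ell$. Since bridges do not alternate, it contains all or none of the legs of each bridge. It is therefore closed under links.

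An interval is specified by its first and last leg, so the criterion is first-order. Through $\lambda$ it tells whether two edges lie in the same bridge. Thus bridges, their sides and their attachments are definable.

**Step 2: the components of the overlap graph are definable.**

We claim:

> Distinct bridges $R,R'$ lie in different components if and only if there are $x\ne y$ on $C$ such that $A(R)\subseteq[x,y]$, $A(R')\subseteq[y,x]$, and the attachment set of every bridge is contained in $[x,y]$ or in $[y,x]$.

Given such $x,y$, split the bridges into a class attached within $[x,y]$ that contains $R$, and a class attached within $[y,x]$ that contains $R'$. No bridge of one class overlaps a bridge of the other.

Conversely, let $K$ be the component of $R$, and suppose $R'\notin K$. Let $X$ be the set of all attachments of members of $K$. Consider any bridge $S\notin K$. Each member of $K$ avoids $S$, so it is attached within some segment of $A(S)$. Overlapping members must use the same segment, since bridges attached within different segments avoid each other. As $K$ is connected, all of $X$ lies in one segment of $A(S)$. Equivalently, $A(S)$ lies in one segment of $X$.

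Let $[y,x]$ be a segment of $X$ containing $A(R')$. Then $[x,y]$ contains $X$ and all other segments of $X$, so $x,y$ are as required.

**Step 3: testing planarity and choosing sides.**

In $B+e$, the edge $e$ is one more bridge of $C$, with attachments $s$ and $t$. Call an old bridge an *obstacle* if it overlaps $e$.

Suppose a component from Step 2 contains both a left and a right obstacle. By (C), a path between them in the overlap graph has odd length. Together with $e$ it forms an odd cycle in the overlap graph of $B+e$. By (C) again, $B+e$ is not planar.

Otherwise, in every component containing a left obstacle, switch the side of every bridge. All obstacles are now on the right. Assign $e$ to the left. This assignment is definable, and bridges assigned to the same side avoid each other. It remains to realize it by a drawing with definable rotations.

**Step 4: the new embedding.**

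Regard $C$ as the equator, and view each hemisphere as a round disc bounded by $C$. On its assigned side, represent each bridge $R$ by a *star* with tips $A(R)$:

- If $|A(R)|\ge3$, join an interior point of the convex hull of $A(R)$ to the attachments by straight segments.
- If $A(R)=\{x,y\}$ with $x<y$ in the stored order, use the chord $xy$. If several bridges get the same chord, bend the copies slightly apart, with smaller names nearer to $[x,y]$. Give $e$ the largest name.

Two bridges on the same side are attached within opposite arcs $[x,y]$ and $[y,x]$, so their hulls lie on opposite closed sides of the chord $xy$. Hence the stars are disjoint except on $C$.

Thicken each star to a thin closed disc that meets $C$ only at its tips. Take the old drawing of each bridge, reflect it in the equator if its side has changed, and squeeze it into its disc, preserving orientation and fixing its attachments. Draw $e$ along its star. This gives a drawing of $B+e$, which is therefore planar.

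We now read off the rotations. At a vertex not on $C$, the rotation is reversed if its bridge changed sides, and is unchanged otherwise.

At a vertex $v$ of $C$, order the edges on each side by sweeping through that side from the outgoing edge of $C$ to the incoming one. These two *sweep orders* and the rotation at $v$ are definable from each other. Reflecting and squeezing preserve the sweep order within a bridge.

Now let $R\ne R'$ be bridges at $v$ on the same new side. The edges of $R$ precede those of $R'$ exactly when one of the following holds:

- (i) walking along $C$ from $v$, some vertex of $A(R)\setminus\{v\}$ comes strictly before some vertex of $A(R')\setminus\{v\}$;
- (ii) $A(R)=A(R')=\{v,y\}$ for some $y$, and $(R<R'\iff v<y)$.

To check this, note that $R$ and $R'$ avoid each other and share $v$. So for some $y$, one of them is attached within $[v,y]$ and the other within $[y,v]$. If both attachment sets equal $\{v,y\}$, then (i) fails and (ii) describes how we bent the chords. Otherwise the sweep meets the bridge attached within $[v,y]$ first, and (i) holds in that direction only.

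All these rules are first-order. ∎

## 5. Updating the embeddings

**Deletion.** Every new block is a subgraph of an old block. Restrict the old embedding to it.

**Insertion of $ab$.** If $a$ and $b$ lie in different components, accept. The edge forms a new block by itself, and the other blocks are unchanged.

Otherwise let $B_1,\dots,B_k$ be the $a$–$b$ chain. Let $D$ be the cycle formed by $ab$ and the forest path from $a$ to $b$, and let $e_i$ be a new edge joining $c_{i-1}$ and $c_i$.

Test and embed all the graphs $B_i+e_i$ simultaneously. This is trivial if $B_i$ is a single edge. Otherwise choose edges $f,g$ of $B_i$ at $c_{i-1},c_i$ respectively, and apply Lemma 1 with $C=Z(f,g)$.

If some $B_i+e_i$ is not planar, reject and leave all stored data unchanged. This is correct because the subgraph $B_i\cup D$ of $G+ab$ is a subdivision of $B_i+e_i$.

If all are planar, accept. To draw the merged block, draw the cycle with edges $e_1,\dots,e_k,ab$. Then replace each $e_i$ by a thin copy of the drawing of $B_i+e_i$ with $e_i$ removed. This is possible because removing $e_i$ leaves $c_{i-1}$ and $c_i$ on a common face. Every block of $G+ab$ is thus planar, and so is $G+ab$.

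The rotations of the merged block are definable. At each end of $e_i$, list the edges of $B_i$ clockwise, starting just after $e_i$.

- At $c_i$ with $0<i<k$, concatenate the lists of $B_i$ and $B_{i+1}$.
- At $a$ and at $b$, append $ab$ to the single list.
- At any other vertex of $B_i$, use its rotation in $B_i+e_i$.

All other blocks keep their embeddings.

## 6. Updating the cycles

One lemma serves for both insertions and deletions.

**Lemma 2.** *Suppose we are given a cycle $D$ in a block $B$ and, for every edge $f$ of $B$ outside $D$, a path $P_f$ in $B$ that contains $f$ and has both ends on $D$. Then a cycle through any two given edges of $B$ is definable.*

**Proof.** Let $Y$ be a cycle through an edge $d$, and let $P$ be a path through an edge $f$ with both ends on $Y$. We define a cycle through $d$ and $f$. If $f$ lies on $Y$, take $Y$; the path is not needed. Otherwise follow $P$ from $f$ in both directions until it first meets $Y$. This gives a subpath through $f$ that meets $Y$ only in its two distinct ends. Close it with the arc of $Y$ between these ends that contains $d$.

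Choose an edge $d$ of $D$. Applied to $D$ and $P_f$, the operation gives a cycle $Y_f$ through $d$ and $f$, for every edge $f$ of $B$.

Now let $f,g$ be given. If $g=d$, take $Y_f$. Otherwise $Y_g-d$ is a path through $g$ with both ends on $Y_f$. Applying the operation to $Y_f$, its edge $f$, and this path gives a cycle through $f$ and $g$. ∎

After a deletion, $D$ will be the boundary of a face. A *corner* is the angle between two consecutive edges at a vertex. It is named by the vertex and the first of these edges.

**Lemma 3.** *Given an embedding and a spanning tree $T$ of a 2-connected graph, the cycle bounding the face at any given corner is definable.*

**Proof.** Thicken $T$ to a thin disc. Its boundary passes each corner once, and crosses each non-tree edge once near each end.

The cyclic order of these corners and edge ends is definable. Regard each as a new leaf attached to $T$ at its place in the rotation. The paths joining three such leaves meet in a single vertex $m$ of $T$. The cyclic order of the three leaves is the order in which the paths to them leave $m$.

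The complement of the thickened tree is also a disc. The non-tree edges are disjoint chords of it, and they cut it into one region for each face. So two corners belong to the same face exactly when they do not alternate with the two ends of any non-tree edge. The corners of a face occur around that face in the cyclic order just defined. By (B), they correspond one-to-one to the vertices of its boundary cycle. ∎

We can now update $Z$. Unchanged blocks keep their cycles, and single-edge blocks need none. Below, $Z$ refers to the old cycles.

**Accepted insertion of $ab$.** Only the merged block needs attention. Let $D$ be the cycle from Section 5. An edge $f$ of the merged block outside $D$ lies in some 2-connected $B_i$. Choose an edge $f'$ of $D$ in $B_i$ and put
$$P_f=Z(f,f')-f'.$$
This path contains $f$ and has both ends on $D$. Apply Lemma 2.

**Deletion of $ab$.** If $ab$ was a block by itself, there is nothing to do. Otherwise, by (A) applied to $G-ab$, its block falls apart into the $a$–$b$ chain $B_1,\dots,B_k$ of $G-ab$. We discard the cycles of the old block and treat all 2-connected $B_i$ simultaneously.

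For an edge $f$ of $B_i$, the path $Z(f,ab)-ab$ runs from $a$ to $b$ through $f$. By (A), its part in $B_i$ is a $c_{i-1}$–$c_i$ path through $f$. Call this part $P_f$.

The rest of the cycle $Z(f,ab)$ is a path from $c_i$ to $c_{i-1}$ that meets $B_i$ only in its ends. In the drawing of the old block, it therefore runs inside a single face of $B_i$. So the inherited embedding of $B_i$ has a face whose boundary contains both $c_{i-1}$ and $c_i$.

Using Lemma 3 and the updated forest, choose such a boundary cycle $D$. Every $P_f$ has both ends on $D$. Apply Lemma 2.

## 7. Proof of the theorem

The empty relations are correct data for the edgeless graph. Suppose the data are correct before a request. For an insertion, Section 5 decides whether $G+ab$ is planar, and the program rejects if it is not. For a deletion or an accepted insertion, the program defines in turn:

1. the new forests and blocks (Section 3);
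2. the new block embeddings (Section 5);
3. the new cycles (Section 6);
4. the relation $\mathrm{Rot}$ (Section 3).

Each stage is first-order in $a$, $b$, the old data and the results of the earlier stages. Substitution therefore gives one first-order update formula for each stored relation, and the new data are again correct. The program uses no arithmetic, no built-in order and no precomputation. ∎

## References

1. L. Auslander and S. V. Parter. On imbedding graphs in the sphere. *J. Math. Mech.* 10 (1961), 517–523.
2. J. A. Bondy and U. S. R. Murty. *Graph Theory*. Graduate Texts in Mathematics 244, Springer, 2008.
3. S. Datta, A. Khan and A. Mukherjee. Dynamic planar embedding is in DynFO. *MFCS 2023*. arXiv:2307.09473.
4. S. Datta, A. Khan, F. Tschirbs, N. Vortmeier and T. Zeume. Dynamic planar graph isomorphism is in DynFO. *LICS 2026*, LIPIcs 380, 36:1–36:25. arXiv:2604.22365.
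5. R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.
6. K. Etessami. Dynamic tree isomorphism via first-order updates. *PODS 1998*.
7. J. Holm and E. Rotenberg. Dynamic planar embeddings of dynamic graphs. *Theory Comput. Syst.* 61 (2017). arXiv:1704.00565.
8. J. Holm and E. Rotenberg. Fully-dynamic planarity testing in polylogarithmic time. *STOC 2020*. arXiv:1911.03449.
9. J. C. Mehta. Dynamic complexity of planar 3-connected graph isomorphism. *CSR 2014*. arXiv:1312.2141.
10. S. Patnaik and N. Immerman. Dyn-FO: a parallel, dynamic complexity class. *J. Comput. Syst. Sci.* 55 (1997), 199–209.
11. W. T. Tutte. Matroids and graphs. *Trans. Amer. Math. Soc.* 90 (1959), 527–552.
12. H. Whitney. Non-separable and planar graphs. *Trans. Amer. Math. Soc.* 34 (1932), 339–362.
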